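\documentclass[10pt,aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kp}{\mathbf{k}_\perp}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Exact relation between fringe visibility and spatial correlation
for continuously output-coupled Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation length of a critical Bose gas has been measured from the
beat of two atomic beams released continuously under gravity. The
identification of the visibility $V$ with the correlation function
$g^{(1)}(d)$ has been justified by replacing the sources with two small,
internally coherent, frozen clouds. We solve the continuous problem without
these assumptions. For weak coupling and a distant detector that counts all
atoms, $V=|g^{(1)}(d)|$ holds exactly in every uniform stationary gas, for
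any interaction within the gas and any separation $d$. Neither the width of
the output regions nor the dynamics of the gas enters. For an arbitrary trap
we obtain an exact sum rule, a version valid to all orders in the coupling,
and a bound on the local error. The identity fails when the detector selects
transverse momenta, as in Science {\bf 315}, 1556 (2007). We find the
relation that replaces it, invert it, and bound sharply the resulting error
in the correlation length.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Interference gives access to the off-diagonal correlations of an ultra-cold
gas, which its density profile does not show \cite{Andrews,RMP}. In the
double-slit method of Bloch, H\"ansch and Esslinger \cite{Bloch}, a field
with two frequencies releases atoms at two heights, and the falling beams
beat against each other. With single-atom detection \cite{Bourdel} the
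method removes so few atoms that one sample can be followed in real time
\cite{Ritter}. Donner \emph{et al.} \cite{Donner} used it near the
condensation point. They fitted the visibility at separation $d$ to
$e^{-d/\xi}/d$ and found the exponent $\nu=0.67\pm0.13$ for the correlation
length $\xi$.

Yue, Liu, Wu and Xiong \cite{Yue} noted that this analysis assumes a
relation between the visibility and $g^{(1)}$, and derived
$V\approx g^{(1)}(d)$. They replace the sources by two identical clouds of
size $\Delta\ll d,\xi$, treat each cloud as internally coherent, and neglect
collisions in the gas during the output. Their numerical check relaxes the
internal coherence and finds $V\propto g^{(1)}(d)$ for $\Delta\ll d,\xi$.
Two-frequency output under gravity has been calculated microscopically for a
pure condensate \cite{Schneider,Kramer,Harkonen}, and Ref.~\cite{Harkonen}
traces the atomic fringes to the beat of the driving fields. At finite
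temperature the output is known to involve the excitation spectrum, that is,
a \emph{two-time} correlation function \cite{Choi,Luxat}. Pulsed methods
reach the equal-time function by acting quickly
\cite{Hagley,Ruostekoski,Navon,Weitenberg}. The simulations of
Ref.~\cite{Bezett} compute $g^{(1)}$ in the critical trapped gas, but not
the output signal.

The critical experiment, however, is neither fast nor made with small
sources. Its output regions are horizontal sheets. Their thickness is set by
the gravitational length $l=(\hbar^2/2m^2g)^{1/3}=0.30\,\mu$m, which is
comparable to the thermal wavelength $\lambda_T\approx0.5\,\mu$m and to
$d\le2\,\mu$m. A fall through $1\,\mu$m takes $0.45$\,ms, about nine times
$\hbar/k_BT$. Finally, only atoms with small transverse momentum are
counted. In this work we calculate the signal with all these features
included. For a uniform gas the thickness and the time delay cancel exactly,
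so the relation of Ref.~\cite{Yue} holds far outside the conditions under
which it was obtained. The transverse selection does not cancel, and it
changes the function that should be fitted.

Section~\ref{sec:flux} expresses the output flux through the field of the
trapped gas. The visibility is derived for a uniform gas in
Sec.~\ref{sec:uniform} and for an arbitrary trap in Sec.~\ref{sec:trap}.
Section~\ref{sec:detector} applies the result to a momentum-selective
detector in the critical regime. Section~\ref{sec:lda} treats the harmonic
trap in the local density approximation, and Sec.~\ref{sec:summary} gives a
summary.

\section{Output flux of a Bose gas under gravity}
\label{sec:flux}

We set $\hbar=1$, let the $z$ axis point downward, and write $F=mg$, so that
$l=(2mF)^{-1/3}$. Let $\hat\Psi$ and $\hat\chi$ be the fields of trapped and
released atoms. In the rotating frame,
\begin{equation}
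\hat H=\hat H_0
+\int\!\dd\rr\,\hat\chi^\dagger\Big(-\frac{\nabla^2}{2m}-Fz\Big)\hat\chi
+\int\!\dd\rr\,\big[\Omega(t)\hat\chi^\dagger\hat\Psi+\mathrm{H.c.}\big].
\label{eq:H}
\end{equation}
Here $\hat H_0$ is the full Hamiltonian of the trapped atoms, with arbitrary
potential and interactions. The field $\hat\chi$ is initially empty.
Released atoms feel only gravity, as in Ref.~\cite{Yue}. We return to this
assumption at the end of Sec.~\ref{sec:trap}.

During the fall, the transverse momentum $\kp$ and the time
$\tau=t-k_z/F$ are constants of motion. An atom with vertical energy
$E=k_z^2/2m-Fz$ reaches a detector at depth $h$ at the time
\begin{equation}
\tau+\frac{\sqrt{2m(Fh+E)}}{F}=\tau+t_0+\frac{E}{Fv_0}+\cdots,
\label{eq:arrival}
\end{equation}
where $t_0=\sqrt{2h/g}$ and $v_0=gt_0$. Its transverse position is
$\kp t_0/m$, up to terms that do not grow with $h$. A distant detector
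therefore measures $\tau$ and accepts atoms with a probability $A(\kp)$. We
work in this far-field limit and denote the count rate at time $\tau+t_0$ by
$J(\tau)$.

With unitary Fourier transforms, the Heisenberg equation is
\begin{equation}
\Big(\partial_t+F\partial_{k_z}+\frac{ik^2}{2m}\Big)\hat\chi(\kk,t)
=-i\Omega(t)\hat\Psi(\kk,t).
\end{equation}
Define
\begin{equation}
S(\kk)=l^3\Big(\frac{k_z^3}{3}+k_\perp^2k_z\Big),\qquad
t_k=\tau+\frac{k_z}{F}.
\end{equation}
Along the characteristic $k_z=F(t-\tau)$ we have $\dd S/\dd t=k^2/2m$, and
hence $\dd(e^{iS}\hat\chi)/\dd t=-i\Omega e^{iS}\hat\Psi$. We integrate this
equation over time. The incoming field annihilates the initial state and
drops out of normally ordered averages. Since $|\dd k_z|=F|\dd\tau|$, we
obtain
\begin{align}
J(\tau)&=\int\!\dd\kp\,A(\kp)\,
\big\langle\hat b^\dagger(\kp,\tau)\,\hat b(\kp,\tau)\big\rangle,
\label{eq:J}\\
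\hat b(\kp,\tau)&=\frac{1}{\sqrt F}\int\!\dd k_z\,
\Omega(t_k)\,e^{iS(\kk)}\,\hat\Psi(\kk,t_k).
\label{eq:b}
\end{align}
For a given arrival time, each vertical momentum is thus sampled at a single
instant $t_k$.

Unless stated otherwise, we keep the leading order in $\Omega$, in which
$\hat\Psi(\kk,t)$ evolves with $\hat H_0$. This is the usual weak-coupling
limit. In Ref.~\cite{Donner}, about $1\%$ of the atoms are removed in
$0.5$\,s. No approximation is made on the evolution under $\hat H_0$.

\section{Interference of two beams from a uniform gas}
\label{sec:uniform}

Suppose that $\hat H_0$ and the state of the gas are invariant under
vertical translations. The state need not be thermal or stationary. Then
\begin{equation}
\big\langle\hat\Psi^\dagger(\kp,k_z,t)\,\hat\Psi(\kp,k_z',t')\big\rangle
=2\pi\,\delta(k_z-k_z')\,n(\kk;t,t'),
\label{eq:hom}
\end{equation}
where $n(\kk,t)\equiv n(\kk;t,t)$ is the momentum distribution per unit
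height. The two-time function $n(\kk;t,t')$ contains the collisions and the
critical dynamics, and is in general unknown. When Eq.~(\ref{eq:hom}) is
inserted in Eq.~(\ref{eq:J}), however, $k_z=k_z'$ forces $t_k=t_{k'}$. The
phases $S$ cancel and only the equal-time function remains:
\begin{equation}
J(\tau)=\frac{2\pi}{F}\int\!\dd\kk\,A(\kp)\,
\Big|\Omega\Big(\tau+\frac{k_z}{F}\Big)\Big|^2\,
n\Big(\kk,\tau+\frac{k_z}{F}\Big).
\label{eq:main}
\end{equation}

An infinite source with a detector below it is understood as a limit.
Multiply the coupling by a smooth, compactly supported envelope
$w(z/L)=\int\dd q\,\tilde w(q)e^{iqz/L}$ with $w(0)=1$, and take the far
field first. With $Y(k_z)=\Omega(t_k)e^{iS(\kk)}$, the factor $|\Omega|^2n$
in Eq.~(\ref{eq:main}) is replaced by
\begin{equation}
\int\!\dd q\,\dd q'\,\tilde w^*(q)\tilde w(q')\,
Y^*\Big(k_z+\frac qL\Big)Y\Big(k_z+\frac{q'}L\Big)\,
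n\Big(\kk;t_k+\frac{q}{FL},t_k+\frac{q'}{FL}\Big).
\end{equation}
Let $\Omega$ be bounded and continuous, $n$ continuous in the times, and
$\sup_tn(\kk,t)$ integrable. The Cauchy--Schwarz inequality gives
$|n(\kk;t,t')|\le\sup_tn(\kk,t)$. Dominated convergence then yields
Eq.~(\ref{eq:main}) as $L\to\infty$.

The double slit corresponds to the drive
\begin{equation}
\Omega(t)=\Omega_0\big(e^{iFz_1t}+e^{iFz_2t}\big),\qquad
z_{1,2}=Z\mp d/2,
\label{eq:drive}
\end{equation}
whose components are resonant at the heights $z_1$ and $z_2$. The carrier
frequency fixes $Z$, and the frequency difference is $Fd$. Since
$|\Omega|^2=2\Omega_0^2[1+\cos(Fdt)]$, a stationary gas gives
\begin{align}
J(\tau)&=\frac{4\pi\Omega_0^2}{F}
\Big\{C(0)+\mathrm{Re}\big[e^{iFd\tau}C(d)\big]\Big\},\\
C(d)&=\int\!\dd\kk\,A(\kp)\,n(\kk)\,e^{ik_zd}.
\label{eq:C}
\end{align}
The visibility is $V=|C(d)|/C(0)$, and the phase of the beat gives the phase
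of $C(d)$. For constant $A$, Eq.~(\ref{eq:C}) is proportional to
$\int\dd x\,\dd y\,\langle\hat\Psi^\dagger(\rr)
\hat\Psi(\rr+d\,\mathbf e_z)\rangle$. For a gas that is also uniform
horizontally we therefore arrive at
\begin{equation}
\boxed{\,V(d)=\big|g^{(1)}(d\,\mathbf e_z)\big|\quad\text{for every }d.\,}
\label{eq:identity}
\end{equation}
No condition relates $d$, $l$, $\lambda_T$, $\xi$ or the relaxation time of
the gas.

The reason is that two amplitudes interfere only if they leave the gas in
the same final state. They then remove the same momentum and energy. In a
uniform force the two processes are translates of each other, so their ratio
is $e^{i(Fd\tau+k_zd)}$, whatever that energy is.

This differs from a model of two clouds of finite size. Take
$g^{(1)}(r)=e^{-\pi r^2/\lambda_T^2}$ and the Gaussian clouds of
Ref.~\cite{Yue}, which convolve $g^{(1)}$ with $e^{-r^2/4\Delta^2}$. The
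ratio of the interference term to the direct term at zero momentum is then
$\exp[-\pi d^2/(\lambda_T^2+4\pi\Delta^2)]$. Setting $\Delta=l$ would turn
$\lambda_T=0.5\,\mu$m into $1.2\,\mu$m. Equation~(\ref{eq:identity}) shows
that no such broadening occurs.

Equation~(\ref{eq:main}) is also independent of the phase of $\Omega(t)$.
Spatially uniform fluctuations of the detuning therefore have no effect on
the flux. The output coupler works as a Fourier time-of-flight spectrometer,
a principle known from neutron scattering \cite{Colwell}.

\section{Interference of two beams from a trapped gas}
\label{sec:trap}

Consider now any trap and any stationary state $\hat\rho$. Regard
$\Phi(\kk)=\hat\Psi(\kk)\hat\rho^{1/2}$ as a vector with the scalar product
$(X,X')=\mathrm{Tr}\,X^\dagger X'$. The self-adjoint map
$\mathcal EX=[X,\hat H_0]$ measures the energy removed with an atom, and
$\hat\Psi(\kk,t)\hat\rho^{1/2}=e^{-i\mathcal Et}\Phi(\kk)$. Introduce
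\begin{equation}
\tilde\Phi(\kk)=e^{iS(\kk)-i\mathcal Ek_z/F}\,\Phi(\kk).
\label{eq:unitary}
\end{equation}
This is the unitary transformation that diagonalizes motion in a uniform
field \cite{Avron}, extended by the many-body energy $\mathcal E$. With the
drive (\ref{eq:drive}), Eq.~(\ref{eq:b}) becomes
\begin{equation}
\hat b(\kp,\tau)\,\hat\rho^{1/2}
=\sqrt{\frac{2\pi}{F}}\;\Omega_0\,e^{-i\mathcal E\tau}
\sum_{j=1,2}e^{iFz_j\tau}\,\tilde\Phi(\kp,z_j),
\end{equation}
where $\tilde\Phi(\kp,z)$ is the Fourier transform in $k_z$. The common
unitary factor drops out of the norm, so that
\begin{align}
J(\tau)&=\frac{2\pi\Omega_0^2}{F}\Big\{B(z_1,0)+B(z_2,0)
+2\,\mathrm{Re}\big[e^{iFd\tau}B(Z,d)\big]\Big\},
\label{eq:Jtrap}\\
B(Z,d)&=\int\!\dd\kp\,A(\kp)\,
\big(\tilde\Phi(\kp,Z-d/2),\,\tilde\Phi(\kp,Z+d/2)\big).
\label{eq:B}
\end{align}
The experiment is thus an ideal double slit, with slits of zero width, for
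the field $\tilde\Phi$. The quantity one wishes to measure is $C(Z,d)$,
defined by Eq.~(\ref{eq:B}) with $\Phi$ in place of $\tilde\Phi$. For $A=1$
it is the equal-time one-body density matrix between the heights $z_1$ and
$z_2$, integrated over $x$ and $y$.

To compare the two, let $\dd\Pi(\epsilon)$ be the spectral measure of
$\mathcal E$, put $\kk_\pm=\kk\pm q\,\mathbf e_z/2$, and define
\begin{equation}
\dd\sigma=\frac{1}{2\pi}A(\kp)\,
\big(\Phi(\kk_-),\,\dd\Pi(\epsilon)\,\Phi(\kk_+)\big)\,\dd\kk\,\dd q .
\end{equation}
Because $S(\kk_+)-S(\kk_-)=l^3(k^2q+q^3/12)$, we have
\begin{gather}
C(Z,d)=\int\!\dd\sigma\,e^{iqZ+ik_zd},\qquad
B(Z,d)=\int\!\dd\sigma\,e^{iqZ+ik_zd}\,e^{i\theta},
\label{eq:BC}\\
\theta=\frac{(ql)^3}{12}-q\zeta,\qquad
\zeta=\frac{\epsilon-k^2/2m}{F}.
\end{gather}
Integration over $Z$ selects $q=0$, where $\theta=0$. This gives the sum
rule
\begin{equation}
\boxed{\,\int\!\dd Z\,B(Z,d)=\int\!\dd Z\,C(Z,d)
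=\int\!\dd\kk\,A(\kp)\,N(\kk)\,e^{ik_zd},\,}
\label{eq:sum}
\end{equation}
with $N(\kk)=\langle\hat\Psi^\dagger(\kk)\hat\Psi(\kk)\rangle$. For $A=1$,
fringes summed over the carrier frequency have exactly the visibility
$|\int\dd\rr\,\langle\hat\Psi^\dagger(\rr)
\hat\Psi(\rr+d\,\mathbf e_z)\rangle|/N_{\rm tot}$, where $N_{\rm tot}$ is
the atom number. The case $d=0$, $A=1$ is the known sum rule for the total
output rate \cite{Kramer}.

Equation~(\ref{eq:BC}) also controls a single carrier frequency. If $\sigma$
has finite total variation $|\sigma|$, then for all $Z$ and $d$
\begin{equation}
|B(Z,d)-C(Z,d)|\le\int\!\dd|\sigma|\,\min(2,|\theta|).
\label{eq:bound1}
\end{equation}
Suppose in addition that $\hat H_0$ and $\hat\rho$ are invariant under time
reversal and under inversion about the trap center. The first symmetry maps
the arguments $(\kk_-,\kk_+)$ of the scalar product to $(-\kk_+,-\kk_-)$,
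and the second changes both signs. Hence $\sigma$ is even in $q$. As
$\theta$ is odd in $q$, we may replace $e^{i\theta}$ by $\cos\theta$ at
$Z=0$, which gives
\begin{equation}
|B(0,d)-C(0,d)|\le\int\!\dd|\sigma|\,\min(2,\theta^2/2).
\label{eq:bound2}
\end{equation}

The variable $q$ is conjugate to the midpoint $Z$. The length $\zeta$ is the
displacement of the resonance by the non-kinetic part of the removed energy,
and a constant in it is absorbed in the calibration of $Z$. If the weight of
$|\sigma|$ lies at $|q|\lesssim1/L$ and $|\zeta|\lesssim\zeta_0$, the bound
(\ref{eq:bound2}) is of order $(\zeta_0/L)^2+(l/L)^6$ times that weight. The
slit width must therefore be compared with the scale $L$ of the
inhomogeneity. It is never compared with $d$ or $\lambda_T$.

The sum over carriers can be performed by the drive itself, and the
weak-coupling limit is then unnecessary. Let
$\Omega(t)=\sqrt{\Gamma(t)}\,\beta(t)$, where $\beta$ is circular complex
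Gaussian noise in the broadband limit
$\overline{\beta^*(t)\beta(t')}=\delta(t-t')$. With
$\hat\Sigma=\int\dd\rr\,\hat\chi^\dagger\hat\Psi$, the noise-averaged
coupling contributes
\begin{equation}
-\frac{\Gamma}{2}\Big\langle[\hat\Sigma,[\hat\Sigma^\dagger,\hat O]]
+[\hat\Sigma^\dagger,[\hat\Sigma,\hat O]]\Big\rangle
\end{equation}
to $\dd\langle\hat O\rangle/\dd t$. For
$\hat O=\hat\chi^\dagger(\kk)\hat\chi(\kk)$, each double commutator equals
$\hat O-\hat\Psi^\dagger(\kk)\hat\Psi(\kk)$, and $\hat O$ commutes with
$\hat H_0$. The momentum distribution of the released atoms thus obeys
$(\partial_t+F\partial_{k_z})N_\chi=\Gamma\,(N-N_\chi)$. Integration along
the characteristics gives
\begin{equation}
J(\tau)=\int\!\dd\kk\,A(\kp)\,\gamma(t_k)\,N(\kk,t_k),\qquad
\gamma(t)=\Gamma(t)\,e^{-\int_t^\infty\Gamma(t')\dd t'},
\label{eq:allorders}
\end{equation}
for atoms detected after the drive has ended. This is the counterpart of
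Eq.~(\ref{eq:main}) for any trap, any state and any coupling strength. Here
$N(\kk,t)$ is the actual momentum distribution of the $\hat\Psi$ atoms,
including the back-action of the drive. Any $\gamma\ge0$ with
$\int\gamma\,\dd t<1$, in particular one modulated as $1+\cos(Fdt)$, is
realized by $\Gamma(t)=\gamma(t)/[1-\int_t^\infty\gamma\,\dd t']$.

We finally return to weak coupling and add an interaction $\hat H'$ between
a released atom and the gas. Put
$\mathcal L_0=-\nabla^2/2m-Fz-\mathcal E$ and
$\mathcal L=\mathcal L_0+\hat H'$. The amplitude with one released atom is
$-i\int^t\dd t'\,\Omega(t')e^{-i\mathcal L(t-t')}\Phi$. Assume that the atom
escapes, in the sense that
$\Phi_+=\lim_{t\to\infty}e^{i\mathcal L_0t}e^{-i\mathcal Lt}\Phi$ exists.
For a drive of finite duration, the amplitude then approaches in norm the
same expression with $\mathcal L_0$ and $\Phi_+$. Hence
Eqs.~(\ref{eq:Jtrap})--(\ref{eq:sum}) hold with $\Phi$ replaced by $\Phi_+$.
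In the sum rule, $N(\kk)$ becomes $\|\Phi_+(\kk)\|^2$, the time-of-flight
momentum distribution of a single suddenly released atom. Scattering on the
way out thus remains a source of error, but in the sum rule continuous
coupling adds nothing to it.

\section{Application to the interference experiment in the critical regime}
\label{sec:detector}

The experiment of Ref.~\cite{Donner} has $h=36$\,mm and $T\approx150$\,nK,
so that $t_0=86$\,ms and $v_0=0.84$\,m/s. The last term of
Eq.~(\ref{eq:arrival}) spreads the phase of the beat by about
$k_BTd/\hbar v_0\le0.05$, which supports the far-field treatment of arrival
times. The acceptance, on the other hand, is far from constant. The cavity
waist of $26\,\mu$m and half-length of $89\,\mu$m \cite{Bourdel} correspond
to transverse wave numbers of $0.4$ and $1.4\,\mu\mathrm m^{-1}$, whereas
the thermal width is $\sqrt{2\pi}/\lambda_T\approx5\,\mu\mathrm m^{-1}$. One
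must use Eq.~(\ref{eq:C}) instead of Eq.~(\ref{eq:identity}).

Consider a uniform isotropic gas in the normal phase. Its momentum
distribution per unit volume is $n(\kk)=f(k^2)$, with $f$ continuous on
$(0,\infty)$ and vanishing at infinity. Let $\alpha(k_\perp^2)$ be the
angular average of $A$. Equation~(\ref{eq:C}) reads
\begin{equation}
C(d)=\pi\int\!\dd k_z\,P(k_z^2)\,e^{ik_zd},\qquad
P(s)=\int_0^\infty\!\dd u\,\alpha(u)f(s+u).
\label{eq:P}
\end{equation}
The measured fringes determine $P$, up to a constant, by Fourier inversion.

Assume only that $\alpha$ decreases monotonically to zero, as it does for a
centered convex aperture or a Gaussian mode. An overall efficiency cancels
from $V$, so we set $\alpha(0^+)=1$. Then $\alpha(u)$ is the probability
that a positive random variable $X$ exceeds $u$. With $\mathbb E$ the
average over $X$, we have $P(s)=\mathbb E\int_s^{s+X}f$, and therefore
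\begin{equation}
-P'=f-\mathcal Rf,\qquad(\mathcal Rf)(s)=\mathbb E\,f(s+X).
\end{equation}
Iteration gives $-\sum_{j<M}\mathcal R^jP'=f-\mathcal R^Mf$. The remainder
is $\mathbb E f(s+X_1+\dots+X_M)$, with independent copies $X_i$ of $X$. It
tends to zero because the sum diverges almost surely and $f$ is bounded on
$[s,\infty)$. Hence
\begin{equation}
f(s)=-\sum_{j=0}^\infty(\mathcal R^jP')(s).
\label{eq:inverse}
\end{equation}
The whole correlation function is thus recovered from the fringes for any
such known aperture, with the constant fixed by $g^{(1)}(0)=1$. No model of
the gas is needed.

For $A=e^{-k_\perp^2/Q^2}$, differentiation of Eq.~(\ref{eq:P}) gives
$f=P/Q^2-P'$. The three-dimensional Fourier transforms of $P(k^2)$ and
$-P'(k^2)$ are $-2C'(d)/d$ and $C(d)$, respectively. The inversion is then
local:
\begin{equation}
\boxed{\,g^{(1)}(d)\propto V(d)-\frac{2}{Q^2d}\,V'(d),\,}
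\label{eq:local}
\end{equation}
where $V$ carries the sign of $C$. A wide aperture returns
Eq.~(\ref{eq:identity}). A pinhole instead measures
$V(d)\propto\int_d^\infty r\,g^{(1)}(r)\,\dd r$.

We now take the Ornstein--Zernike form $g^{(1)}\propto e^{-r/\xi}/r$ used in
Refs.~\cite{Donner,Yue} for $r\gg\lambda_T$, that is,
$f\propto1/(k^2+\xi^{-2})$. The $k_z$ integral in Eq.~(\ref{eq:P}) gives
$\pi e^{-yd}/y$ with $y=\sqrt{u+\xi^{-2}}$. Changing variables from $u$ to
$y$, we find
\begin{equation}
V(d)\propto\frac{e^{-d/\xi}}{d}\;\mathbb E\big[1-e^{-\kappa d}\big],\qquad
\kappa=\sqrt{X+\xi^{-2}}-\xi^{-1}.
\label{eq:OZ}
\end{equation}
A fit to $e^{-d/\xi_{\rm fit}}/d$ near the separation $d$ returns
\begin{equation}
\frac1{\xi_{\rm fit}}\equiv-\partial_d\ln\big[d\,V(d)\big]
=\frac1\xi-
\frac{\mathbb E[\kappa e^{-\kappa d}]}{\mathbb E[1-e^{-\kappa d}]}.
\end{equation}
Since $0<xe^{-x}<1-e^{-x}$ for $x>0$, it follows that
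\begin{equation}
\boxed{\,\frac1\xi-\frac1d<\frac1{\xi_{\rm fit}}<\frac1\xi.\,}
\label{eq:bracket}
\end{equation}
These bounds require no calibration of the aperture. Both are sharp: the
upper one is approached by a wide aperture and the lower one by a pinhole.

In a uniform gas the usual fit therefore always underestimates the decay
rate $1/\xi$. Moreover, $1/\xi_{\rm fit}$ is positive for $\xi\le d$ and
negative at $T_c$. The fitted length thus diverges above $T_c$, while $\xi$
is still finite. For a pinhole, $\xi_{\rm fit}=\xi/(1-\xi/d)$. This has a
simple pole as a function of temperature, which mimics the exponent $1$
whatever the true $\nu$.

\section{Harmonic trap in the local density approximation}
\label{sec:lda}

In a trap the sheets also average over horizontal positions. We evaluate
this effect for
$U(\rr)=m(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$. Unlike the
preceding results, those of this section assume the local density
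approximation and, near the transition, the standard scaling hypothesis.

Let $c(d;\mu)$ be the function (\ref{eq:P}) for a uniform gas at chemical
potential $\mu$. For a shallow trap we set $\theta=0$ in Eq.~(\ref{eq:BC}),
with the error (\ref{eq:bound1}). Integration of $c(d;\mu-U)$ over $x$ and
$y$ gives
\begin{equation}
B(Z,d)=\frac{2\pi}{m\omega_x\omega_y}
\int_{-\infty}^{\mu_Z}\!\dd\mu'\,c(d;\mu'),\qquad
\mu_Z=\mu-\tfrac12m\omega_z^2Z^2 .
\label{eq:lda}
\end{equation}

The largest neglected displacement is $\zeta=U/F$, which bends the sheets
and is about $1.5\,\mu$m for thermal atoms. Its effect at the trap center
can be checked directly. Keeping it in Eq.~(\ref{eq:BC}) gives
\begin{equation}
B(0,d)=\int\!\dd\rr\,\delta\Big(z+\frac UF\Big)c(d;\mu-U)
=\frac{2\pi}{m\omega_x\omega_y}
\int_0^{2F^2/m\omega_z^2}\!\dd U\,c(d;\mu-U).
\end{equation}
The upper limit comes from $U\ge m\omega_z^2z^2/2$ at $z=-U/F$. It is the
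only difference from Eq.~(\ref{eq:lda}), and it equals about $400\,k_BT$ in
Ref.~\cite{Donner}.

Differentiating Eq.~(\ref{eq:lda}), as Ho and Zhou did for density profiles
\cite{HoZhou}, removes the trap average:
\begin{equation}
c(d;\mu_Z)=-\frac{\omega_x\omega_y}{2\pi\omega_z^2Z}\,\partial_ZB(Z,d).
\end{equation}
Together with Eq.~(\ref{eq:inverse}), this yields $g^{(1)}$ of the uniform
gas from the beat amplitude recorded as a function of the two frequencies.

On the normal side of the transition,
$n(\kk)=\xi^{2-\eta}\mathcal F(k\xi)$ with $\xi\propto(\mu_c-\mu)^{-\nu}$.
For a pinhole this implies $c\propto\xi^{1-\eta}\varphi(d/\xi)$, where
$\varphi(x)=\int\dd p\,\mathcal F(|p|)e^{ipx}$. The substitution
$x=d/\xi(\mu')$ in Eq.~(\ref{eq:lda}) gives
\begin{equation}
V(d)\propto d^{-a}\int_{d/\xi}^\infty\!\dd x\,x^{a-1}\varphi(x),\qquad
a=\frac1\nu-1+\eta,
\label{eq:scaling}
\end{equation}
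where $\xi$ now refers to the trap center. For a detector that counts all
atoms, the prefactor of $c$ is $\xi^{-1-\eta}$ and the exponent becomes
$a+2$.

With the mean-field values $\nu=1/2$, $\eta=0$ and $\varphi\propto e^{-x}$,
Eq.~(\ref{eq:scaling}) is precisely $e^{-d/\xi}/d$. The trap average then
restores the factor $1/d$ that the pinhole removes. This compensation fails
for the three-dimensional $XY$ values $\nu=0.6717(1)$ and $\eta=0.0381(2)$
\cite{XY}. They give $V\propto d^{-0.527}$ at criticality, while
$g^{(1)}\propto d^{-1.038}$.

These power laws require $d$ to lie well between the Ginzburg length and the
length at which the trap cuts off the correlations. In Ref.~\cite{Donner}
the Ginzburg length is about $0.4\,\mu$m and the vertical oscillator length
is $2\,\mu$m, so this range is narrow. The aperture is intermediate,
$Qd\sim1$, and $\omega_yt_0\approx4$ makes the transverse far field only
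approximate. We therefore do not infer a revised value of $\nu$ from that
experiment.

\section{Summary and discussion}
\label{sec:summary}

We have calculated the interference of two continuously released beams for
arbitrary many-body dynamics of the source. At weak coupling, with free fall
and far-field detection of all atoms, the relation $V\approx g^{(1)}(d)$ of
Ref.~\cite{Yue} becomes the identity (\ref{eq:identity}) for a uniform gas.
It needs no small or internally coherent sources and no neglect of
collisions within the gas. Equations~(\ref{eq:main}), (\ref{eq:sum}) and
(\ref{eq:allorders}) extend it to nonequilibrium states, to arbitrary traps
and, for a noisy carrier, to arbitrary coupling strength.

What does affect the measurement is the acceptance of the detector, the
inhomogeneity of the gas, and the scattering of atoms on their way out. We
have inverted the first exactly for an isotropic gas. We have bounded the
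error due to the second and inverted the trap average in the local density
approximation. The third has been reduced to the sudden release of one atom,
but not evaluated. The derivation of Eqs.~(\ref{eq:main}) and
(\ref{eq:sum}) does not use Bose statistics, so they apply to Fermi gases as
well.

\end{document}
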